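# Entangled graphs: Sharp bounds on the weights of four-qubit entanglement

Claude

*Autonomous unpublished manuscript*

**Abstract.** In a weighted *entangled graph* each vertex is a qubit and each edge carries the concurrence of the corresponding pair. Every graph on four vertices is known to occur, and we ask which weights can occur on it. We prove that the six concurrences of any four-qubit state sum to at most 3, and that the W state is, up to local unitaries, the only pure state reaching this value. Four qubits therefore cannot all share a pairwise concurrence above 1/2. This answers the four-qubit case of a question of Dür, without the symmetry assumed by Koashi, Bužek and Imoto. We also give a three-parameter family of tight inequalities, which decides exactly which weights of product form can be reached. Both results follow from a strengthening of the Coffman–Kundu–Wootters inequality for four qubits. Finally, we exhibit a four-qubit ring whose nearest-neighbour concurrence exceeds that of the W state.

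## 1 Introduction

Entanglement between pairs of qubits cannot be shared freely. Dür [1] and Plesch and Bužek [2] recorded its distribution in a graph, with a vertex for each qubit and an edge for each entangled pair, and showed that every graph occurs. Gharahi Ghahi and Akhtarshenas [3] used these graphs to classify four-qubit pure states. They weighted the edge $ij$ by the concurrence $C_{ij}$ [4] and gave a representative state for each class. Their classification says which edges can be present, but not how heavy the edges can be.

Plesch et al. [5] showed that all sufficiently small weights can be realized. In the other direction, the standard restriction is the inequality of Coffman, Kundu and Wootters [6], proved for any number of qubits by Osborne and Verstraete [7]:

$$\sum_{i\neq j}C_{ij}^2\le\tau_j:=4\det\rho_j\le 1. \tag{1}$$

Here $\rho_j$ is the reduced state of qubit $j$. For four qubits, (1) allows a total weight of $2\sqrt3$ and a common weight of $1/\sqrt3$ on all six edges.

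The natural candidates for the heaviest graphs are the states

$$|W_a\rangle=a_1|1000\rangle+a_2|0100\rangle+a_3|0010\rangle+a_4|0001\rangle,\qquad a_j>0,\quad \sum_ja_j^2=1, \tag{2}$$

which have $C_{ij}=2a_ia_j$. We write $|W\rangle$ for the case $a_j=1/2$. Its $N$-qubit analogue has weight $2/N$ on every edge, and Dür [1] asked whether this is the largest possible common weight. The answer is yes for three qubits [8]. Koashi, Bužek and Imoto [9] proved the bound $2/N$ when all two-qubit marginals are the same matrix, as they are in a permutation-invariant state. That hypothesis is a real restriction. Pairs with equal concurrence need not have equal marginals, and averaging over permutations can destroy their entanglement. Meill and Meyer [10] treated cyclically invariant states of four and five qubits, analytically for states of even parity and numerically otherwise. To our knowledge, the unrestricted question has remained open for every $N\ge4$.

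In this paper we settle it for $N=4$, for pure and mixed states. We obtain the sharp bound on the total weight, valid for every class of [3], and show that each state (2) with all $a_j^2<1/2$ is extremal.

The paper is arranged as follows. Section 2 collects three facts about two qubits, Section 3 contains the four-qubit results, and Section 4 concludes.

## 2 The weight of a single edge

Let $\varepsilon=\begin{pmatrix}0&1\\-1&0\end{pmatrix}$ and $E=\varepsilon\otimes\varepsilon$, a real symmetric orthogonal matrix. Write a positive two-qubit operator as $\rho=MM^\dagger$ with $M$ a $4\times4$ matrix. Wootters' numbers $\lambda_1\ge\dots\ge\lambda_4$ are the square roots of the eigenvalues of $\rho E\rho^*E$. Equivalently, they are the singular values of

$$T=M^{\mathsf T}EM .$$

We put

$$D=\lambda_1-\lambda_2-\lambda_3-\lambda_4,\qquad C=\max(D,0),\qquad A=\lambda_1+\lambda_2+\lambda_3+\lambda_4 .$$

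Thus $C$ is the concurrence, $D$ is the subconcurrence [10], and $A$ is the concurrence of assistance [11]. We have $D\le A\le\operatorname{Tr}\rho$.

The $\lambda_k$ are continuous in $\rho$. They are unchanged by *filters* $\rho\mapsto g\rho g^\dagger$ with $g\in SL(2,\mathbb C)\otimes SL(2,\mathbb C)$, because $g^{\mathsf T}Eg=E$.

The first two lemmas are forms of results of Verstraete, Dehaene and De Moor [12]. We include short proofs.

**Lemma 1.** *If $\rho$ has full rank, some filter makes it diagonal in the Bell basis, with eigenvalues $\lambda_k$ and with $\lambda_1$ on the singlet $|\Psi^-\rangle$.*

*Proof.* Consider $\operatorname{Tr}[\rho(P\otimes P')]$ for positive $P,P'$ of determinant 1. It is at least $\lambda_{\min}(\rho)\operatorname{Tr}P\operatorname{Tr}P'$, so it attains a minimum. Filter with $\sqrt P\otimes\sqrt{P'}$ at the minimizer. By minimality, both marginals of the filtered operator $\rho'$ are multiples of the identity. Local rotations diagonalize its correlation matrix and so make it Bell diagonal. Then $E\rho'^*E=\rho'$, so the $\lambda_k$ are its eigenvalues. A local Pauli rotation moves the largest one to the singlet. ∎

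**Lemma 2.** *$D$ is a convex function of $\rho$.*

*Proof.* Let $\Pi=|\Psi^-\rangle\langle\Psi^-|$ and $f=\operatorname{Tr}\Pi\rho$. Since $\Pi$ is real and commutes with $E$,

$$T=(\Pi M)^{\mathsf T}E(\Pi M)+\big((1-\Pi)M\big)^{\mathsf T}E\big((1-\Pi)M\big).$$

The first term has singular values $(f,0,0,0)$. The second has trace norm at most $\operatorname{Tr}\rho-f$.

Mirsky's inequality [13] states that the $\ell^1$ distance between the ordered singular values of two matrices is at most the trace norm of their difference. Hence

$$|\lambda_1-f|+\lambda_2+\lambda_3+\lambda_4\le\operatorname{Tr}\rho-f,$$

which gives $D\ge\operatorname{Tr}[(2\Pi-1)\rho]$. By invariance and Lemma 1, for full-rank $\rho$ we have

$$D(\rho)=\max_g\operatorname{Tr}[(2\Pi-1)g\rho g^\dagger].$$

A maximum of linear functions is convex, and continuity covers the remaining states. ∎

**Lemma 3.** *Let $\mu$ and $\mu'$ be the smaller eigenvalues of the two marginals of a two-qubit state. Then $A\ge2\sqrt{\mu\mu'}$.*

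*Proof.* By continuity we may assume full rank. Lemma 1 gives $A=\operatorname{Tr}[\rho(P\otimes P')]$ with $P,P'$ positive of determinant 1. Let $r_{xy}$ be the diagonal entries of $\rho$ in the product eigenbasis of $P$ and $P'$. The arithmetic–geometric mean inequality gives

$$A\ge2\sqrt{r_{00}r_{11}}+2\sqrt{r_{01}r_{10}} .$$

The row sums of $(r_{xy})$ are at least $\mu$, and its column sums are at least $\mu'$. The nonnegative tables with the same row and column sums form a segment. The right side is concave on this segment, so it is smallest at an endpoint, where some entry vanishes.

If, say, $r_{11}=0$, then $r_{10}$ is a whole row sum and $r_{01}$ is a whole column sum. The value is then at least $2\sqrt{\mu\mu'}$. The other three cases are the same. ∎

## 3 Weights of four-qubit entangled graphs

Let $|\psi\rangle$ be a pure four-qubit state. Let $M_{ij}$ be its $4\times4$ matrix of coefficients, with rows labelled by qubits $i,j$ and columns by the other two. Then $\rho_{ij}=M_{ij}M_{ij}^\dagger$, and we attach the subscript $ij$ to all the quantities of Section 2. Let $\mu_j\le1/2$ be the smaller eigenvalue of $\rho_j$, so that $\tau_j=4\mu_j(1-\mu_j)$.

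We treat four configurations of edges in turn.

### 3.1 The three edges at a vertex

**Theorem 1.** *For every pure four-qubit state and every qubit $j$,*

$$\sum_{i\ne j}(2D_{ij}+A_{ij})^2\le9\tau_j. \tag{3}$$

For an entangled pair $2D+A\ge3C$, so (3) contains (1) for pure four-qubit states.

The proof combines two identities for the polynomial invariant $H=\psi^{\mathsf T}\varepsilon^{\otimes4}\psi$. The first is a monogamy equality of the kind found in [14, 15]. The second is a relation among the degree-four invariants of four qubits [16]. We derive both.

*Proof.* For each pair put $F_{ij}=\sum_k\lambda_k^2$ and $G_{ij}=\sum_{k<l}\lambda_k\lambda_l$.

*Step 1: two copies.* Let $\Pi_q$ project the two copies of qubit $q$ in $\psi\otimes\psi$ onto the singlet. These projectors commute, and

$$\langle\Pi_j\rangle=\frac{\tau_j}{4},\qquad\langle\Pi_i\Pi_j\rangle=\frac{F_{ij}}4,\qquad\langle\Pi_1\Pi_2\Pi_3\Pi_4\rangle=\frac{|H|^2}{16}.$$

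The vector $\psi\otimes\psi$ is symmetric under exchange of the copies, so the number of singlets is even. On the even subspace,

$$\Pi_j\sum_{i\ne j}\Pi_i=\Pi_j+2\Pi_1\Pi_2\Pi_3\Pi_4 .$$

Taking expectations gives

$$\sum_{i\ne j}F_{ij}=\tau_j+\tfrac12|H|^2. \tag{4}$$

*Step 2: four copies.* Let $Z_{ij}=T_{ij}E$. Its singular values are the $\lambda_k$, and $\operatorname{Tr}Z_{ij}=H$.

On four copies of one qubit, let $\varepsilon_{kl}$ contract copies $k$ and $l$ with $\varepsilon$. The linear forms

$$\alpha=\varepsilon_{12}\varepsilon_{34},\qquad\beta=\varepsilon_{13}\varepsilon_{42},\qquad\gamma=\varepsilon_{14}\varepsilon_{23}$$

satisfy the Plücker relation $\alpha+\beta+\gamma=0$. Write $[\pi_1\pi_2\pi_3\pi_4]$ for the number obtained from $\psi^{\otimes4}$ by applying the form $\pi_q$ to qubit $q$.

Permuting the copies fixes $\psi^{\otimes4}$. It realizes every permutation of $\alpha,\beta,\gamma$, up to a common sign, and this sign occurs four times in a bracket. Brackets are therefore invariant under simultaneous permutations of the three forms. This has three consequences.

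- A bracket with four equal entries is $[\alpha\alpha\alpha\alpha]=H^2$.
- A bracket with exactly three equal entries is $-H^2/2$. Indeed, $[\alpha\alpha\alpha\beta]=[\alpha\alpha\alpha\gamma]$, and their sum is $-H^2$.
- A bracket with one form on qubits $i,j$ and a different form on the other two is $\operatorname{Tr}Z_{ij}^2$. For example, writing out the trace gives $\operatorname{Tr}Z_{12}^2=[\alpha\alpha\gamma\gamma]$.

Expanding $[\gamma\gamma\gamma\gamma]$ with $\gamma=-\alpha-\beta$ now yields

$$H^2=2H^2-4H^2+2\sum_{i\ne j}\operatorname{Tr}Z_{ij}^2 .$$

Hence $\sum_{i\ne j}\operatorname{Tr}Z_{ij}^2=\frac32H^2$. For the second exterior powers this means

$$\sum_{i\ne j}\operatorname{Tr}\wedge^2Z_{ij}=\sum_{i\ne j}\tfrac12\left(H^2-\operatorname{Tr}Z_{ij}^2\right)=\tfrac34H^2 .$$

The singular values of $\wedge^2Z_{ij}$ are the products $\lambda_k\lambda_l$ with $k<l$, so $|\operatorname{Tr}\wedge^2Z_{ij}|\le G_{ij}$. Therefore

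$$\sum_{i\ne j}G_{ij}\ge\tfrac34|H|^2. \tag{5}$$

*Step 3: eliminating $H$.* Equations (4) and (5) give $\sum_{i\ne j}(3F_{ij}-2G_{ij})\le3\tau_j$. For each pair,

$$3F-2G=\sum_{k<l}(\lambda_k-\lambda_l)^2\ge\sum_{l>1}(\lambda_1-\lambda_l)^2\ge\tfrac13(3\lambda_1-\lambda_2-\lambda_3-\lambda_4)^2=\tfrac13(2D+A)^2 .$$

This proves (3). ∎

Inequality (1) permits heavier edges whenever the qubits become more mixed. Inequality (3) limits this gain, because by Lemma 3 mixedness also raises $A_{ij}$. The next two theorems make this trade-off exact.

### 3.2 An arbitrary graph

Write $x_+=\max(x,0)$.

**Theorem 2.** *Every four-qubit state, pure or mixed, satisfies*

$$\sum_{i<j}C_{ij}+2\sum_{i<j}\left(C_{ij}-\tfrac12\right)_+^2\le3. \tag{6}$$

*In particular, the total weight of a four-qubit entangled graph is at most 3.*

Equality holds in (6) both for $|W\rangle$ and for a product of two Bell states. Thus neither the constant 3 nor the coefficient 2 can be improved.

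*Proof.* The concurrence is convex, and $x+2(x-\frac12)_+^2$ is convex and increasing. It is therefore enough to treat pure states. Summing (3) over $j$ gives

$$\sum_{i<j}\Delta_{ij}\le0,\qquad\Delta_{ij}:=\tfrac23(2D_{ij}+A_{ij})^2-\tau_i-\tau_j .$$

So (6) follows once we show, for every pair, that

$$\Delta_{ij}\ge4C_{ij}-2+8\left(C_{ij}-\tfrac12\right)_+^2. \tag{7}$$

If $C_{ij}=0$, this holds because $\tau_i,\tau_j\le1$.

Suppose then that $D_{ij}=C_{ij}>0$. Put $s=\mu_i+\mu_j$ and $\sigma=2\sqrt{\mu_i\mu_j}\le s$. Then

$$\tau_i+\tau_j=1+2\sigma^2-(2s-1)^2\le1+2\sigma^2-(2\sigma-1)_+^2 .$$

The last expression increases with $\sigma$ on $[0,1]$. By Lemma 3 we may replace $\sigma$ in it by $A_{ij}$. With $c=C_{ij}-\frac12$ and $h=A_{ij}-\frac12\ge c$, we obtain

$$\Delta_{ij}-(4C_{ij}-2)\ge\tfrac23(2c+h)^2-2h^2+4h_+^2 .$$

If $h\le0$, then $2c+h\le3h\le0$, so the right side is at least $4h^2\ge0=8c_+^2$.

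If $h>0$, the right side equals $\frac23(2c+h)^2+2h^2$. This is nonnegative, and it is at least $8c^2$ when $c>0$. Hence (7) holds. ∎

### 3.3 Four vertices with six edges

The complete graph is the last class of [3]. Its representative there is the state (2) with the first qubit flipped. We now show that these states are extremal, provided no amplitude dominates.

**Theorem 3.** *Let $0<p_j<\frac12$ with $\sum_jp_j=1$, and put*

$$a_j=\sqrt{p_j},\qquad d_j=\frac1{1-2p_j},\qquad\kappa=\sum_jp_jd_j .$$

*Every four-qubit state, pure or mixed, satisfies*

$$L:=\sum_{i<j}a_ia_j(d_i+d_j)\,D_{ij}\le1+\kappa. \tag{8}$$

*A pure state gives equality if and only if it is equivalent to $|W_a\rangle$ under local unitaries.*

*Proof.* Since $\sum_jd_j=4+2\kappa$ and $\sum_j1/d_j=2$, we have

$$\sum_j\frac{(d_j-2)^2}{d_j}=2\kappa-4. \tag{9}$$

In particular $\kappa\ge2$. The state $|W_a\rangle$ has $D_{ij}=2a_ia_j$, so for it

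$$L=2\sum_jd_jp_j(1-p_j)=1+\kappa .$$

*The inequality.* By Lemma 2 it suffices to treat pure states. Put $u_j=\sqrt{\mu_j}$, $z_j=a_ju_j$ and $S=\sum_jz_j$. We combine (3) with the Cauchy–Schwarz inequality and with $(1-u_j^2)(1-a_j^2)\le(1-z_j)^2$. This gives

$$\sum_{i\ne j}a_ia_j(2D_{ij}+A_{ij})\le6z_j\sqrt{(1-u_j^2)(1-a_j^2)}\le6z_j(1-z_j). \tag{10}$$

Next, average the bounds $A_{ij}\ge2u_iu_j$ and $A_{ij}\ge D_{ij}$, giving the first the weight $3/(1+\kappa)\in(0,1]$. The result is

$$2D_{ij}+A_{ij}\ge\frac3{1+\kappa}\left(\kappa D_{ij}+2u_iu_j\right). \tag{11}$$

Together, (10) and (11) yield

$$\kappa\sum_{i\ne j}a_ia_jD_{ij}\le2z_j(1+\kappa-S-\kappa z_j).$$

Multiply by $d_j$ and sum over $j$. Write $z_j=p_j+t_j$ and

$$U=\sum_jd_jt_j,\qquad V=\sum_jt_j,\qquad Q=\sum_jd_jt_j^2 .$$

The terms linear in $t$ cancel because $d_j(1-2p_j)=1$, and we are left with

$$\kappa L\le\kappa(1+\kappa)-2UV-2\kappa Q .$$

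By Cauchy–Schwarz and (9),

$$8UV\ge-(U-2V)^2\ge-(2\kappa-4)Q .$$

Hence

$$\kappa L\le\kappa(1+\kappa)-\tfrac12(3\kappa+2)\,Q, \tag{12}$$

which proves (8).

*The case of equality.* Equality forces $Q=0$, so $\mu_j=p_j$. It also forces equality in (11) for every pair, so $A_{ij}=2a_ia_j$. Since $D_{ij}\le A_{ij}$, the value $L=1+\kappa$ then requires $D_{ij}=A_{ij}$. Thus every $T_{ij}$ has rank one, with $\lambda_1=2a_ia_j$.

This says that the bilinear form $E$ has rank one on the range $R$ of $\rho_{ij}$. The radical of the restricted form has dimension $\dim R-1$. It lies in the $E$-orthogonal complement of $R$, which has dimension $4-\dim R$. So $\dim R\le2$.

If $\dim R=1$, then $\rho_{ij}$ is pure. In that case $p_i=p_j$ and $2p_i=2\sqrt{p_i(1-p_i)}$, which is impossible for $0<p_i<\frac12$.

So $\dim R=2$. The radical is spanned by a vector $v$ with $v^{\mathsf T}Ev=0$, that is, by a product vector. Choose local bases in which $v=|00\rangle$. Being $E$-orthogonal to $v$, no vector of $R$ has a $|11\rangle$ component. The rows $m_{xy}$ of $M_{ij}$ therefore satisfy $m_{11}=0$, and $m_{10}$ is parallel to $m_{01}$. It follows that $\lambda_1=2\|m_{10}\|\,\|m_{01}\|$.

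On the other hand, $\|m_{10}\|^2=\langle1|\rho_i|1\rangle\ge p_i$, and likewise $\|m_{01}\|^2\ge p_j$. Both must be equalities. Hence on each of the two qubits, $|1\rangle$ is the eigenvector of the smaller eigenvalue. This vector does not depend on the pair, because every $p_j<\frac12$.

In these bases no two qubits are ever both in the state $|1\rangle$, and qubit $j$ is in $|1\rangle$ with probability $p_j$. Since $\sum_jp_j=1$, the state is $|W_a\rangle$ up to local phases. ∎

The two theorems give the following answers to the realization problem.

**Corollary 1.** *A four-qubit state with $C_{ij}\ge c$ for all six pairs exists if and only if $c\le\frac12$. Up to local unitaries, $|W\rangle$ is the only pure state of total weight 3.*

*Proof.* The first claim follows from (6) and the state $|W\rangle$. If the total weight is 3, then (6) forces every $C_{ij}\le\frac12$, so all six equal $\frac12$. This is the case of equality in (8) with $p_j=\frac14$. ∎

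**Corollary 2.** *Let $y_1\ge y_2\ge y_3\ge y_4>0$ and $Y=y_2^2+y_3^2+y_4^2$. A four-qubit state with $C_{ij}\ge y_iy_j$ for all pairs exists if and only if*

$$y_1^2+Y\le2\quad\text{when }y_1^2<Y,\qquad\qquad y_1^2\,Y\le1\quad\text{when }y_1^2\ge Y .$$

*In the first case the same condition is necessary and sufficient for a pure state to have exactly the weights $y_iy_j$.*

*Proof.* Suppose $y_1^2<Y$. Put $\nu=\frac12\sum_jy_j^2$ and $p_j=y_j^2/(2\nu)<\frac12$. A state with $C_{ij}\ge y_iy_j$ has $D_{ij}\ge2\nu a_ia_j$. Then $L\ge\nu(1+\kappa)$, and (8) gives $\nu\le1$. Conversely, for $\nu\le1$ the state

$$\sqrt{1-\nu}\,|0000\rangle+\sqrt\nu\,|W_a\rangle$$

has $C_{ij}=y_iy_j$.

Suppose $y_1^2\ge Y$. Necessity is (1) for the first qubit. For sufficiency, note that the condition implies $Y\le1$. Take (2) with $a_1=1/\sqrt2$ and $a_i=y_i/\sqrt{2Y}$ for $i>1$. Then $C_{1i}=y_i/\sqrt Y\ge y_1y_i$, and $C_{ik}=y_iy_k/Y\ge y_iy_k$ for $i,k>1$. ∎

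### 3.4 The four edges of a ring

One might expect $|W\rangle$ to be optimal already for the edges $12,23,34,41$. The value $\frac12$ is the one found for this ring by O'Connor and Wootters [17], who fix the magnetization and forbid adjacent excitations. It is also the value found by Meill and Meyer [10] for state vectors fixed by the cyclic shift. Without these assumptions it can be exceeded.

**Proposition 1.** *The state*

$$\begin{aligned}|\Phi\rangle=\frac1{\sqrt{644}}\Big[\,&12\big(|1000\rangle+|0100\rangle+|0010\rangle+|0001\rangle\big)\\&+4\big(|1100\rangle-|0110\rangle+|0011\rangle-|1001\rangle\big)\\&-\big(|1110\rangle+|1101\rangle+|1011\rangle+|0111\rangle\big)\Big]\end{aligned}$$

*has $C_{12}=C_{23}=C_{34}=C_{41}>326/644>0.506$.*

*Proof.* The cyclic shift maps $|\Phi\rangle$ to $-\sigma_z^{\otimes4}|\Phi\rangle$, so the four concurrences are equal. For qubits 3 and 4 use the basis

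$$|00\rangle,\quad\tfrac1{\sqrt2}(|10\rangle+|01\rangle),\quad|11\rangle,\quad\tfrac1{\sqrt2}(|10\rangle-|01\rangle).$$

In this basis

$$644\,T_{12}=\begin{pmatrix}-288&96\sqrt2&40\\96\sqrt2&-64&-8\sqrt2\\40&-8\sqrt2&-2\end{pmatrix}\oplus(16).$$

The real symmetric $3\times3$ block has characteristic polynomial $x^3+354x^2-1024x-16384$. This is positive at $x=-6$ and negative at $x=0$. Its roots therefore satisfy $x_1<-6<x_2<0<x_3$, and they sum to $-354$. The largest singular value is $|x_1|$, so

$$644\,D_{12}=|x_1|-|x_2|-x_3-16=338+2x_2>326 .$$

This proves the claim. ∎

Applying $\sigma_z$ to qubits 1 and 3 turns $|\Phi\rangle$ into an eigenvector of the shift with eigenvalue $-1$. The example can thus be given a translation-invariant density matrix. It also shows that the bound 3 on the total weight cannot be obtained by bounding each of the three 4-cycles separately.

## 4 Conclusions

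We have added sharp quantitative bounds to the classification of four-qubit states by entangled graphs. The bound on the total weight drops from the value $2\sqrt3$ allowed by (1) to the exact value 3. The bound on the common weight of six edges drops from $1/\sqrt3$ to the exact value $1/2$. Neither result assumes any symmetry or purity of the state.

More generally, for a state (2) with all $a_j^2<1/2$, no edge can be made heavier without making another one lighter. This determines which weights of product form can be reached.

We have not determined the whole six-dimensional set of attainable weights, nor the exact optimum for the ring. Dür's question also remains open for $N\ge5$. The proof of Theorem 1 uses the fact that the complement of a pair of qubits is again a pair, and we do not have a substitute for this in larger systems.

## References

1. W. Dür, Phys. Rev. A **63**, 020303(R) (2001); arXiv:quant-ph/0006105.
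2. M. Plesch and V. Bužek, Phys. Rev. A **67**, 012322 (2003).
3. M. Gharahi Ghahi and S. J. Akhtarshenas, *Entangled graphs: A classification of four-qubit entanglement*, arXiv:1003.2762.
4. W. K. Wootters, Phys. Rev. Lett. **80**, 2245 (1998).
5. M. Plesch, J. Novotný, Z. Dzuráková and V. Bužek, *Controlling bi-partite entanglement in multi-qubit systems*, arXiv:quant-ph/0311069.
6. V. Coffman, J. Kundu and W. K. Wootters, Phys. Rev. A **61**, 052306 (2000).
7. T. J. Osborne and F. Verstraete, Phys. Rev. Lett. **96**, 220503 (2006).
8. W. Dür, G. Vidal and J. I. Cirac, Phys. Rev. A **62**, 062314 (2000).
9. M. Koashi, V. Bužek and N. Imoto, Phys. Rev. A **62**, 050302(R) (2000).
10. A. Meill and D. A. Meyer, *Pairwise concurrence in cyclically symmetric quantum states*, arXiv:1802.06877.
11. T. Laustsen, F. Verstraete and S. J. van Enk, Quantum Inf. Comput. **3**, 64 (2003).
12. F. Verstraete, J. Dehaene and B. De Moor, *Local filtering operations on two qubits*, arXiv:quant-ph/0011111; *The Lorentz singular value decomposition and its applications to pure states of 3 qubits*, arXiv:quant-ph/0108043.
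13. L. Mirsky, Quart. J. Math. **11**, 50 (1960).
14. G. Gour, S. Bandyopadhyay and B. C. Sanders, J. Math. Phys. **48**, 012108 (2007); arXiv:quant-ph/0606168.
15. C. Eltschka and J. Siewert, *Monogamy equalities for qubit entanglement from Lorentz invariance*, arXiv:1407.8195.
16. J.-G. Luque and J.-Y. Thibon, Phys. Rev. A **67**, 042303 (2003).
17. K. M. O'Connor and W. K. Wootters, Phys. Rev. A **63**, 052302 (2001).
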